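\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}

\newcommand{\R}{\mathds{R}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\fa}{\mathfrak{a}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Cp}{cap}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[H\"older Regularity on John Domains]{A Necessary and Sufficient Condition for H\"older Regularity of Neumann and Robin Problems on John Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On a bounded John domain in $\R^N$, $N\ge3$, we consider Neumann and Robin problems for strictly elliptic operators in divergence form with measurable coefficients. We prove that the solutions are H\"older continuous up to the boundary for all such operators if and only if the domain satisfies a condition on capacities between Whitney balls. If the condition fails, then H\"older continuity fails for generic symmetric coefficients, already for the Neumann problem with a bounded right-hand side.
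\end{abstract}
\maketitle

\section{Introduction}
We determine in this article the John domains $\Omega\subset\R^N$, $N\ge3$, on which solutions of elliptic Neumann and Robin problems are H\"older continuous up to the boundary.

The problems in question are formally given by
\begin{equation}\label{eq:problem}
\left\{\begin{aligned}
-\Div(A\nabla u+\mathbf bu)+\mathbf c\cdot\nabla u+a_0u&=f_0-\Div f&&\text{on }\Omega,\\
(A\nabla u+\mathbf bu)\cdot\nu+\beta u&=g+f\cdot\nu&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $A$ is real, bounded, measurable and strictly elliptic. For Lipschitz domains and bounded coefficients, Nittka \cite[Theorem~3.14]{Nit} proved that every solution is H\"older continuous if $f_0\in L^{p/2}$, $f\in L^p$ and $g\in L^{p-1}$ with $p>N$. We replace the Lipschitz hypothesis by a condition that is also necessary.

Let $\delta$ be the distance to $\partial\Omega$. For $y,z\in\Omega$ set
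\[
\Cp(y,z)=\min\Bigl\{1,\ \inf_\phi\int_\Omega\frac{\delta(y)\,|\nabla\phi(x)|^2}{(\delta(y)+|x-y|)^{N-1}}\,dx\Bigr\},
\]
where $\phi\in H^1(\Omega)$ equals $1$ on $B(y,\delta(y)/2)$ and $0$ on $B(z,\delta(z)/2)$, and $\inf\emptyset=\infty$. A \emph{chain} is a sequence $y_0,\dots,y_n$ in $\Omega$ with $\delta(y_j)=2^{-j}$. For two chains of the same length let
\[
W=\sum_{j=0}^n\Cp(y_j,z_j)+\sum_{j=0}^{n-1}\Bigl(\log^+\frac{\kappa}{\Cp(y_j,y_{j+1})}+\log^+\frac{\kappa}{\Cp(z_j,z_{j+1})}\Bigr).
\]
The first sum counts the scales at which the chains communicate. The terms of the second sum, the \emph{jump terms}, are the price for passing through narrow openings. The constant $\kappa>0$ is fixed so small that they vanish along John curves; any such choice will do. The condition is that for some $\eta>0$ all pairs of chains satisfy
\begin{equation}\tag{W}
W\ge\eta\log\frac1{2^{-n}+|y_n-z_n|}-\frac1\eta .
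\end{equation}

The main result is Theorem~\ref{thm:main}. If (W) holds, then the H\"older estimate is true for every operator. If (W) fails, then the symmetric matrices $A$ for which it is true form a meagre set.

Nittka's theorem has been extended to uniform (one-sided NTA) domains by David, Decio, Engelstein, Mayboroda and Michetti \cite{DDEMM} and by Wang, Yang and Yang \cite{WYY}. See also \cite{HS} for Neumann conditions, \cite{ER,BCE} for mixed conditions, and \cite{GS} for estimates in the inner metric of inner uniform domains. These results are sufficient conditions, and they rest on a Poincar\'e inequality at every small scale. Together with volume doubling, that inequality characterizes the scale-invariant parabolic Harnack inequality, by theorems of Grigor'yan and Saloff-Coste (see \cite{GS}). It is not necessary for H\"older continuity: all uniform domains satisfy (W), but so do domains that almost fall apart along arbitrarily long ranges of scales (Example~\ref{ex:shells}). I am not aware of an earlier published converse to the H\"older estimate.

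Section~\ref{sec:prelim} compares $\Cp$ with Green functions. In Section~\ref{sec:neumann} we prove necessity by changing the coefficients, scale by scale, so that an oscillation of the solution survives along a given pair of chains. In Section~\ref{sec:robin} we prove sufficiency by extracting a pair of chains from an oscillating solution, using a deterministic form of Doob's $h$-transform. Both parts use that only boundedly many Whitney balls of a given size lie near a boundary point. This is the idea behind the local reference points of Aikawa, Hirata and Lundh \cite{AHL}. Section~\ref{sec:parabolic} contains a parabolic consequence.

We do not obtain a criterion for arbitrary domains. The John condition is natural here, since under a separation property it follows from the Sobolev inequality \cite{BK}, but our proof needs it. We do not treat $N=2$. When (W) fails, we do not decide whether an individual operator, such as the Laplacian, has H\"older continuous solutions.

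\section{Preliminaries}\label{sec:prelim}
Throughout, $\Omega\subset\R^N$, $N\ge3$, is a bounded John domain. Thus every $x\in\Omega$ is joined to a centre $x_*$ by a curve $\gamma_x$, parametrized by arc length from $x$, with $\delta(\gamma_x(t))\ge c_Jt$. After a dilation by a power of $2$, which does not affect (W), we may assume $\delta(x_*)>5$. We fix disjoint closed balls $D_0,D_1\subset\{\delta>4\}$. Constants $c,C>0$ may change from line to line and depend on $A$ only through its bound and its ellipticity constant. Balls in integrals are intersected with $\Omega$.

The space $H^1(\Omega)$ embeds into $L^{2^*}(\Omega)$, $2^*=2N/(N-2)$, see \cite{Boj}. Since $\partial\Omega$ is porous, we also have (cf.\ \cite{MV})
\begin{equation}\label{eq:layer}
|\{x\in\Omega\cap B(y,R):\delta(x)<tR\}|\le Ct^cR^N\qquad(0<t\le1).
\end{equation}

Fix $\eps_0\le1/100$, to be specified in Section~\ref{sec:neumann}, and put $Q_y=B(y,\eps_0\delta(y))$. A \emph{tube} of length $M$ is a sequence $x_0,\dots,x_M$ with $|x_i-x_{i+1}|\le\frac{\eps_0}2\min\{\delta(x_i),\delta(x_{i+1})\}$. The \emph{generation} of $x$ is $\lceil-\log_2\delta(x)\rceil$. For $\delta(x)\le\rho\le1$, the \emph{ancestor} $x^\rho$ is the first point of $\gamma_x$ with $\delta=\rho$. Since $\delta(\gamma_x(t))$ is comparable to $t+\delta(x)$, we have $|x^\rho-x|\le C\rho$. For the same reason, $x^{\rho'}$ and $x^\rho$, $\rho'\le\rho$, are joined by a tube of length $C\log(2\rho/\rho')$ with at most $C$ points in each generation.

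Let $\sigma$ be a finite measure on $\partial\Omega$ and $s>N-2$. We assume that there is a linear trace operator on $H^1(\Omega)$, commuting with composition by Lipschitz functions, such that for each $2\le r<2s/(N-2)$ and some $\theta>0$
\begin{equation}\label{eq:trace}
\|\phi\|_{L^r(\sigma)}\le C\|\phi\|_2^\theta\|\phi\|_{H^1}^{1-\theta}.
\end{equation}
This holds for Lipschitz domains with $s=N-1$, for uniform domains with an $s$-regular boundary measure, and trivially for $\sigma=0$. Let $p>N$ and $q>s/(s+2-N)$, and let $\mathbf b,\mathbf c,f\in L^p(\Omega)$, $a_0,f_0\in L^{p/2}(\Omega)$ and $\beta,g\in L^q(\sigma)$. We call $u\in H^1(\Omega)$ a solution of \eqref{eq:problem} if for all $\phi\in H^1(\Omega)$
\[
\int_\Omega(A\nabla u+\mathbf bu-f)\cdot\nabla\phi+(\mathbf c\cdot\nabla u+a_0u-f_0)\phi+\int_{\partial\Omega}(\beta u-g)\phi\,d\sigma=0 .
\]

Let $L_A$ be the operator of the coercive form $\fa_A(u,\phi)=\int_\Omega A\nabla u\cdot\nabla\phi+\int_{D_0}u\phi$ on $H^1(\Omega)$. We write $G_A$ for $L_A^{-1}$ and its kernel, and $k_\rho$ for the kernel of $P_\rho=(1+\rho^2L_A)^{-1}$, $0<\rho\le1$. Then $1-\rho^2\le P_\rho1\le1$ and $0\le k_\rho\le\rho^{-2}G_A$. The Sobolev inequality implies, by Davies' method \cite[Chapter~6]{Ouh}, that $e^{-tL_A}$ has a kernel bounded by $Ct^{-N/2}e^{-c|y-z|^2/t}$. Hence
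\begin{equation}\label{eq:upper}
G_A(y,z)\le C|y-z|^{2-N},\qquad k_\rho(y,z)\le C\rho^{-2}|y-z|^{2-N}e^{-c|y-z|/\rho}.
\end{equation}
By comparison with Green functions of balls \cite{GW}, we have $G_A(y,z)\ge c|y-z|^{2-N}$ if $|y-z|\le\delta(y)/2$, and $k_\rho(y,z)\ge c\rho^{-N}$ if in addition $|y-z|\le\rho$. From \eqref{eq:upper}, \eqref{eq:layer} and H\"older's inequality we obtain $c_1>0$ such that
\begin{equation}\label{eq:moment}
\int_\Omega k_\rho(y,z)e^{c_1\xi_\rho(y,z)}\,dz\le C,
\end{equation}
where
\[
\xi_\rho(y,z)=1+\frac{|y-z|}\rho+\log^+\frac\rho{\delta(z)}+\log^+\frac1{\rho^Nk_\rho(y,z)}.
\]

Let $\mu_z=|Q_z|^{-1}\one_{Q_z}$ and $h_z=G_A\mu_z$. By the interior Harnack inequality, $h_z(y)$ is comparable to $\min\{G_A(y,z),\delta(z)^{2-N}\}$, and $h_z$ satisfies Harnack's inequality on every ball $B(y,\delta(y)/2)$. Moreover,
\begin{equation}\label{eq:h}
h_z\le C(\delta(z)+|\cdot-z|)^{2-N}\le C\delta^{2-N},\qquad\int_{B(x,R)}|\nabla\log h_z|^2\le CR^{N-2},
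\end{equation}
the latter being the logarithmic Caccioppoli inequality for positive supersolutions. Define
\[
\dd_A(y,z)=\log^+\frac1{(\delta(y)\delta(z))^{N/2-1}h_z(y)} .
\]

\begin{lemma}\label{lem:d}\mbox{}
\begin{enumerate}[(i)]
\item We have $\dd_A(y,z)\le\dd_A(y,x)+\dd_A(x,z)+C$ and $|\dd_A(y,z)-\dd_{A^T}(z,y)|\le C$. If a tube of length $M$ joins $y$ to $z$, then $\dd_A(y,z)\le C(1+M)$.
\item If $\delta(y)\le1$ and $\frac12\le\delta(z)/\delta(y)\le2$, then both $\dd_A(y,z)$ and $\dd_A(z,y)$ lie between $c\log(1/\Cp(y,z))-C$ and $C\log(1/\Cp(y,z))+C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $h_z\ge c\,\delta(x)^{N-2}h_z(x)h_x$ on $Q_x$, hence everywhere by the maximum principle. This gives the triangle inequality. The other claims follow from Harnack's inequality, since $h_z(y)$ is comparable to $\int\mu_yG_A\mu_z$.

(ii) Put $\rho=\delta(y)$, $h=\rho^{N-2}h_y$ and $\vartheta=h(z)$. By (i) it suffices to show that $\vartheta^2\le C\Cp(y,z)\le C\vartheta^c$. Let $0\le\phi\le1$ be admissible for $\Cp(y,z)$. Testing the equation for $h$ with $(1-\phi)^2h$ gives
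\[
\rho^{N-2}\vartheta^2\le C\|(1-\phi)h\|_{2^*}^2\le C\int h^2|\nabla\phi|^2 .
\]
Since $h^2\le C(1+|\cdot-y|/\rho)^{1-N}$, the first inequality follows.

For the second we may assume that $\vartheta$ is small. Let $m$ be large, then $\eps$ small, and put $\Gamma=\vartheta^{-\eps}$ and $R=\Gamma\rho$. A tube through $x_*$ shows that $\vartheta\ge c\rho^C$, so $R\le1$. Every $x\in B(y,2R)$ with $\delta(x)\ge\Gamma^{-m}R$ is joined by a tube of length $Cm\log\Gamma$ to one of boundedly many points. So the values of $\log h$ at these $x$ lie in boundedly many intervals of length $Cm\log\Gamma$. As $\eps$ is small, the values of $h$ at these $x$ therefore miss some interval $[\Gamma^{-m}\lambda,\lambda]\subset[C\vartheta,c]$. Then $\phi=\min\{1,(2h/\lambda-1)_+\}$ is admissible, and \eqref{eq:layer} gives
\[
\int_{B(y,2R)}h^2\one_{\{h<\lambda\}}\le C\lambda^2R^N\Gamma^{-cm}.
\]
Test the equation with $\psi^2(\lambda-h)_+$, where $\psi$ is a cut-off function for $B(y,R)$. By \eqref{eq:h} and the Cauchy--Schwarz inequality,
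\[
\int_{B(y,R)}|\nabla\phi|^2\le\frac C{\lambda R}\int_{B(y,2R)}h\,|\nabla\log h|\,\one_{\{h<\lambda\}}\le CR^{N-2}\Gamma^{-cm/2}.
\]
For large $m$, the ball $B(y,R)$ thus contributes at most $C/\Gamma$ to $\Cp(y,z)$. So does its complement, by \eqref{eq:h} on dyadic annuli, because $|\nabla\phi|\le2|\nabla\log h|$.
\end{proof}

In particular, we can and do fix $\kappa>0$ such that $\Cp(x^{2\rho},x^\rho)\ge\kappa$ whenever $\delta(x)\le\rho\le1/2$.

\section{Elliptic Problems}
\subsection{Neumann boundary conditions}\label{sec:neumann}
In this subsection all matrices are symmetric, and we put $u_A=G_A\one_{D_1}$. This function solves the Neumann problem for $-\Div A\nabla$ with the bounded right-hand side $\one_{D_1}-\one_{D_0}u_A$.

We fix a strictly elliptic $A_0$ and a small $t_0>0$. All matrices will lie within $Ct_0$ of $A_0$, as is checked in the proof of Proposition~\ref{prop:nec}, so their ellipticity is uniform. We use repeatedly that for vectors with $|\xi'|\le t|\xi|$ there is a symmetric matrix $H$, a multiple of a reflection, with $|H|\le t$ and $H\xi=\xi'$.

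\begin{lemma}\label{lem:align}
Let $t\colon\Omega\to[0,t_0]$ be measurable and $\mu\in L^\infty(\Omega)$. There is $H$ with $|H|\le t$ such that $w=G_{A+H}\mu$ satisfies
\[
\Bigl|\int\mu\,u_{A+H}\Bigr|\ge\int t\,|\nabla u_A|\,|\nabla w| .
\]
\end{lemma}
\begin{proof}
Replacing $\mu$ by $-\mu$, we may assume $\int\mu u_A\ge0$. Let $\mathbf e$ be a unit vector field with $\nabla u_A=|\nabla u_A|\mathbf e$. By the contraction principle there is $w\in H^1(\Omega)$ with $\fa_A(w,\phi)-\int t|\nabla w|\,\mathbf e\cdot\nabla\phi=\int\mu\phi$ for all $\phi$. Choose $H$ with $H\nabla w=-t|\nabla w|\mathbf e$. Then $w=G_{A+H}\mu$ and
\[
\int\mu\,u_{A+H}=\int_{D_1}w=\fa_A(u_A,w)=\int\mu\,u_A+\int t\,|\nabla u_A|\,|\nabla w|.\qedhere
\]
\end{proof}

The next lemma creates a local maximum in the difference of two solutions. Its proof is a form of the max-flow min-cut theorem, compare \cite{Str}.

\begin{lemma}\label{lem:bump}
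There is $K\ge4$ such that the following holds for every ball $B=B(x,K^3r)$ with $K^3r\le\delta(x)/8$ that misses $D_0\cup D_1$.
\begin{enumerate}[(i)]
\item If $\Div A\nabla v=0$ in $B$, and $\phi\in H^1_0(B)$ equals $1$ on $B(x,2r)$, then
\[
r^{N-2}\osc_{B(x,r)}v\le C\int|\nabla\phi|\,|\nabla v| .
\]
\item For $0<t\le t_0$ there is $H$ with $|H|\le t\one_B$ such that
\[
u_{A+H}-u_A=c\,t\,\Bigl(\osc_{B(x,r)}u_A\Bigr)V,
\]
where $V\ge2$ on $B(x,Kr)$, $V\le1$ outside $B(x,K^2r)$, and $\int_{\{1<V<2\}}|\nabla V|^2\le Cr^{N-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume that $0\le\phi\le1$ and that $v$ has median $0$ on $B(x,2r)$. Let $I$ be the integral on the right, and let $v_\lambda$ be $v$ truncated at $\pm\lambda$. Testing with $\phi v_\lambda$ gives $\int_{B(x,2r)}|\nabla v_\lambda|^2\le C\lambda I$. By the Sobolev--Poincar\'e inequality,
\[
\lambda\,|\{|v|>\lambda\}\cap B(x,2r)|^{1-2/N}\le CI\qquad\text{for all }\lambda>0.
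\]
Hence $\int_{B(x,2r)}|v|\le Cr^2I$, and the claim follows from the local boundedness estimate.

(ii) Let $\Phi=cr^{N-2}\osc_{B(x,r)}u_A$, which we may assume to be positive. By (i) and truncation,
\[
\Phi\cdot\Bigl(\min_{\overline{B(x,2r)}}\psi-\max_{\partial B}\psi\Bigr)\le\int_B|\nabla u_A|\,|\nabla\psi|\qquad(\psi\in C^1(\overline B)).
\]
The left side is superlinear and the right side is sublinear. By the Hahn--Banach theorem there is a linear functional between them. Thus there are a field $F$ with $|F|\le|\nabla u_A|\one_B$ and probability measures $\nu_1$ on $\overline{B(x,2r)}$ and $\nu_2$ on $\partial B$ such that $\int F\cdot\nabla\psi=\Phi\int\psi\,d(\nu_1-\nu_2)$. Choose $H$ with $H\nabla u_A=-tF$. Then
\[
u_{A+H}-u_A=t\Phi\,G_{A+H}(\nu_1-\nu_2).
\]
By the bounds for Green functions, $r^{N-2}G_{A+H}(\nu_1-\nu_2)$ is at least $cK^{2-N}-CK^{3(2-N)}$ on $B(x,Kr)$ and at most $CK^{2(2-N)}$ outside $B(x,K^2r)$. For large $K$, a constant multiple $V$ therefore has the stated pointwise bounds. Testing its equation with $\min\{(V-1)_+,1\}$ gives the energy bound.
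\end{proof}

The number $K$ does not depend on $\eps_0$, and we now set $\eps_0=1/(100K^3)$.

\begin{lemma}\label{lem:move}
Let $\delta(y)\le2$, $|y-y'|\le\eps_0\delta(y)$ and $0<t\le t_0$. There is $H$ with $|H|\le t\one_{2Q_y}$ and
\[
\osc_{Q_{y'}}u_{A+H}\ge t^C\osc_{Q_y}u_A .
\]
If $\mu\in L^\infty(\Omega)$ vanishes on $4Q_y$, then $\|G_{A+H}\mu-G_A\mu\|_\infty\le C\osc_{4Q_y}G_A\mu$.
\end{lemma}
\begin{proof}
Let $r=\eps_0\delta(y)/K^3$. Some ball $B(x,r)$ with $x\in Q_y$ carries a fixed fraction of the oscillation. If $|x-y'|\ge K^2r$, apply Lemma~\ref{lem:bump}(ii) with strength $t/(2K^2)$. On the segment from $x$ to $y'$, the function $V$ drops by $1$ between the distances $Kr$ and $K^2r$ from $x$. So the old or the new solution has at least $ct$ times the previous oscillation on a ball of radius $r$ whose centre is at least $Kr$ closer to $y'$. After at most $2K^2$ repetitions the ball lies in $Q_{y'}$.

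Let $w=G_A\mu$ and $w'=G_{A+H}\mu$. We have $\|w'-w\|_{H^1}\le C\|\nabla w\|_{L^2(2Q_y)}$. By the inequalities of Caccioppoli and Sobolev, the mean of $|w'-w|$ over $4Q_y$ is at most $C\osc_{4Q_y}w$. Local boundedness for $w'-w(y)$ gives this bound pointwise on $3Q_y$, and the maximum principle extends it to $\Omega$.
\end{proof}

We call such a change of coefficients a \emph{move} of strength $t$ in the generation of $y$. Moves lose a fixed factor per generation. The following lemma allows us to pass many generations at once, and to pass through narrow openings.

\begin{lemma}\label{lem:step}
There are $c_0>0$ and $E_0$ with the following property. Let $a,b,e\in\Omega$, $o\in\partial\Omega$, $\rho=\delta(e)$ and $r=\min\{\delta(a),\delta(b)\}\le\rho$. Let $E\ge E_0$ satisfy $E^3\rho\le1$, $\log(\rho/r)\le E$ and $a,b,e\in B(o,E\rho)$. Assume that, for the matrix $A$,
\[
h_a(e)\ge\rho^{2-N}/E,\qquad h_b(e)\le c_0h_a(e).
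\]
Let $J$ be the set of generations within $C\log E$ of that of $e$, and let $t_i\in(0,t_0]$, $i\in J$, be given. Then there is a matrix $A'$ with
\[
\osc_{Q_a\cup Q_b}u_{A'}\ge E^{-C}\Bigl(\prod_{i\in J}t_i\Bigr)^C\osc_{Q_a\cup Q_e}u_A .
\]
It arises from $A$ by at most $C$ moves of strength $t_i$ in each generation $i\in J$, and one further perturbation bounded by $t_0/E$ and supported in
\[
\mathcal R=\{E^{-2}r\le|x-o|\le E^3\rho\}.
\]
\end{lemma}
\begin{proof}
Put $\omega=\osc_{Q_a\cup Q_e}u_A$, $\vartheta=h_a(e)$, $\mu=\mu_a-\mu_b$ and $t=E^{-3}$. We may assume that $\osc_{Q_a\cup Q_b}u_A\le E^{-2}\omega$.

Let $x_0,\dots,x_M$, $M\le C\log E$, be the tube from $e$ to its ancestor with $\delta=E^2\rho$, and let $\mathcal T=\bigcup Q_{x_i}$. By \eqref{eq:h}, $h_a+h_b\le C\vartheta/E$ on $Q_{x_M}$ for every matrix. If some $B(x_i,\delta(x_i)/4)$ meets $Q_a\cup Q_b$, then a tube of length $C\log E$ joins $e$ to $a$ or $b$. One of its balls carries an oscillation $c\omega/\log E$, and moves alone prove the claim. We exclude this case from now on.

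\emph{Case 1: $\osc_{\mathcal T}u_A\ge\omega/4$.} Some $Q_{x_i}$ carries an oscillation $c\omega/M$. Move it to $x_0$ and from there to $x_M$. Let $w$ be the Green potential of $\mu$ for the current matrix, and stop at the first position $y$ with
\[
\osc_{4Q_y}w\ge\lambda:=c\vartheta/M^2 .
\]
Such a position exists. Otherwise, by Lemma~\ref{lem:move}, $w$ would always stay within $CM\lambda$ of $h_a-h_b$. Then $h_a-h_b$ would vary by at most $CM^2\lambda$ along the tube, whereas it drops by at least $\vartheta/2$.

Let $A_1$ be the matrix at that moment and $\omega_1=\osc_{Q_y}u_{A_1}$. Apply Lemma~\ref{lem:bump}(ii) at $y$ with radius $r_1=4\eps_0\delta(y)$ and strength $t$. This yields a matrix $A_2$ and a function $\phi=\min\{(V-1)_+,1\}$ with
\[
\|\nabla\phi\|_2^2\le Cr_1^{N-2},\qquad t\omega_1|\nabla\phi|\le C(|\nabla u_{A_1}|+|\nabla u_{A_2}|).
\]
Apply Lemma~\ref{lem:align} to $A_1$ and to $A_2$, with the weight $t\one_B$, $B=B(y,K^3r_1)$. We obtain matrices $A_i'$ and potentials $w_i=G_{A_i'}\mu$. By \eqref{eq:h},
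\[
\|\nabla(w_i-w)\|_2\le Ct\|\nabla w\|_{L^2(B)}\le Ct\,r_1^{N/2-1}\rho^{2-N}.
\]
Hence Lemma~\ref{lem:bump}(i) gives
\[
cr_1^{N-2}\lambda\le\int|\nabla\phi|\,|\nabla w|\le\frac C{t\omega_1}\sum_{i=1}^2\int_B|\nabla u_{A_i}|\,|\nabla w_i|+Ct\,r_1^{N-2}\rho^{2-N}.
\]
The last term can be absorbed, because $\lambda\ge c\rho^{2-N}/(E\log^2E)$. Since $r_1\ge c\rho$, we get $|\int\mu u_{A_i'}|\ge E^{-C}\omega_1$ for $i=1$ or $i=2$. This proves the claim.

\emph{Case 2: $\osc_{\mathcal T}u_A<\omega/4$.} Then $v=\min\{|u_A-u_A(a)|,\omega/4\}$ equals $\omega/4$ on $\mathcal T$. Take $H$ and $w$ from Lemma~\ref{lem:align} with the weight $t\one_{\mathcal R}$, and mark potentials for $A+H$ by a prime. We have
\[
\int\mu_e(h_a'-h_a)=-\int H\nabla h_a\cdot\nabla h_e' .
\]
By \eqref{eq:h}, each dyadic annulus around $a$, and also $Q_a$, contributes at most $Ct\rho^{2-N}$ to this integral. At most $CE$ of them meet $\mathcal R$, so the integral is at most $C\vartheta/E$ in modulus. The same holds for $b$. If $c_0$ is small and $E_0$ is large, Harnack's inequality now gives $w\ge2\lambda$ on $Q_e$ and $w\le\lambda$ on $Q_{x_M}$, where this time $\lambda=c\vartheta$.

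Let $\psi=\min\{(w-\lambda)_+,\lambda\}$. It vanishes outside $B(o,E^3\rho)$ by \eqref{eq:h}. Poincar\'e's inequality along the tube gives $\int_{\mathcal T}|\nabla\psi|^2\ge c\lambda^2\rho^{N-2}/M^2$. Let $\zeta$ be a Lipschitz cut-off function that equals $0$ on $B(o,E^{-2}r)$ and $1$ outside $B(o,2E^{-2}r)$. Since $|w|\le Cr^{2-N}$, Caccioppoli's inequality gives $\int|\nabla\zeta|\,|\nabla w|\le CE^{-2}$. Testing the equation for $w$ with $v\psi\zeta$, we obtain
\[
c\,\omega\int_{\mathcal T}|\nabla\psi|^2\le\lambda\Bigl(\osc_{Q_a}u_A+\int_{\mathcal R}|\nabla u_A|\,|\nabla w|+\omega E^{-2}\Bigr).
\]
Hence $\int_{\mathcal R}|\nabla u_A|\,|\nabla w|\ge c\omega/(E\log^2E)$, and $A'=A+H$ does the job.
\end{proof}

\begin{proposition}\label{prop:nec}
If (W) fails, then the matrices $A$ for which $u_A$ is H\"older continuous on $\Omega$ form a meagre subset of the symmetric, strictly elliptic matrices, with respect to the $L^\infty$-norm.
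\end{proposition}
\begin{proof}
For $k\in\mathds N$, the set of all $A$ with $|u_A(x)-u_A(x')|\le k|x-x'|^{1/k}$ on $\Omega$ is closed. Assume that it contains a ball around some $A_0$, and take $t_0$ much smaller than the radius. Let $\tau>0$ be small. Constants $C$ do not depend on $\tau$, whereas the numbers $\ell_0$, $\ell_1$ and $\vartheta_1$ introduced below do.

\emph{Step 1: the chains.} Since (W) fails, there are pairs of chains with $2^{-m-1}<2^{-n}+|y_n-z_n|\le2^{-m}$, where $m$ is arbitrarily large and $W/m$ is arbitrarily small. For $i<n$, let $\chi_i$ be $C_1$ times the sum of the two jump terms at $i$, increased by $1$ if $\Cp(y_i,z_i)\ge\vartheta_1$. Put $\chi_i=0$ for $i\ge n$. We choose the pair such that $\ell_1+\sum\chi_i\le\tau^2m$. By Lemma~\ref{lem:d} and \eqref{eq:h}, for a suitable $C_1$ and every matrix $A$,
\[
\dd_A(y_i,y_{i+1})\le C(1+\chi_i),\qquad|y_i-y_{i+1}|\le C2^{-i+\chi_i/2},
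\]
and likewise for $z$. Let $\ell^*(j)$ be the largest $\ell\ge0$ with $\chi_j+\dots+\chi_{j+\ell-1}\ge\ell$. For $\ell\ge\ell^*(j)$ this sum is at most $\ell+1$. Hence, if $o$ is a boundary point nearest to $y_n$ and $j\le m$, then
\begin{equation}\label{eq:centre}
\begin{gathered}
|y_i-o|+|z_i-o|\le C2^{-j+\ell^*(j)/2}\quad(i\ge j),\\
\dd_A(y_j,y_{j+\ell})+\dd_A(z_j,z_{j+\ell})\le C\ell\quad(\ell\ge\max\{1,\ell^*(j)\}).
\end{gathered}
\end{equation}

\emph{Step 2: one block.} Write $\omega_j(A)=\osc_{Q_{y_j}\cup Q_{z_j}}u_A$. Let $\tau m\le j<m/2$ and $\rho=2^{-j}$, and let $A$ be the matrix constructed so far. We choose a length $\ell$ and a new matrix $A'$ for which $\omega_{j+\ell}(A')$ is not much smaller than $\omega_j(A)$. Whatever $\ell$ is, either $\omega_{j+\ell}(A)\ge\omega_j(A)/3$ and we take $A'=A$, or
\[
\osc_{Q_a\cup Q_e}u_A\ge\omega_j(A)/3
\]
for $(a,e)=(y_{j+\ell},y_j)$ or $(a,e)=(z_{j+\ell},z_j)$. Below we always have $\log E\le C\tau^2m$, so $E^3\rho\le1$.

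If $\ell^*(j)\ge1$, take $\ell=\ell^*(j)$ and put $I=[j,j+\ell)$. By \eqref{eq:centre}, $h_a(e)\ge e^{-C\ell}\rho^{2-N}$. Let $b$ be the ancestor of $a$ with $\delta(b)=e^{C'\ell}\rho$, with $C'$ so large that $h_b(e)\le c_0h_a(e)$. Apply Lemma~\ref{lem:step} with $E=e^{C\ell}$. Afterwards some ball of the tube from $a$ to $b$ carries a fraction $c/\ell$ of the resulting oscillation, and we move it to $Q_a$.

Now let $\ell^*(j)=0$. We claim that for some $\ell\in\{\ell_0,\ell_0^2,\dots,\ell_0^C\}$, where $\ell_0=\ell_0(\tau)$ is large,
\begin{equation}\label{eq:lag}
h_e(a)\ge e^{-\tau\ell}\rho^{2-N}\quad\text{for both choices of }(a,e).
\end{equation}
Suppose that \eqref{eq:lag} fails for some $\ell$ and $e$. We have $P_\rho h_e\le h_e$ and $P_\rho1\ge3/4$. By Chebyshev's inequality and \eqref{eq:moment}, there is a point $x_\ell$ with $h_e(x_\ell)\le4h_e(a)$ and $\xi_\rho(a,x_\ell)\le C$. Then $x_\ell\in B(o,C\rho)$, $\delta(x_\ell)\ge c\rho$ and $\dd_A(a,x_\ell)\le C\ell$. With \eqref{eq:centre} this yields
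\[
e^{-C\ell}\le\rho^{N-2}h_e(x_\ell)\le4e^{-\tau\ell}.
\]
For different powers $\ell$ of $\ell_0$ these ranges are far apart. By Harnack's inequality the points $x_\ell$ are then $c\rho$-separated, so there are only boundedly many. This proves the claim.

Put $\ell_1=\ell_0^C$ and $I=[j,j+\lceil\tau\ell\rceil)$. Let $b$ be the point with index $j+\ell$ of the other chain. If $h_b(e)>c_0h_a(e)$, then \eqref{eq:centre}, \eqref{eq:lag} and Lemma~\ref{lem:d} give $\Cp(y_j,z_j)\ge e^{-C\ell_1}$. We let $\vartheta_1$ be this number. Then $\chi_j\ge1$, contrary to $\ell^*(j)=0$. So Lemma~\ref{lem:step} applies with $E=e^{2\tau\ell}$.

In both cases $\log E\le C|I|$, and the block uses at most $C$ moves in each generation of $\tilde I=[j-C|I|,j+C|I|]$.

\emph{Step 3: iteration.} The function $u_{A_0}$ is not constant on the connected set $\Omega\setminus(D_0\cup D_1)$. To see this, test with a function that equals $1$ on $D_1$ and $0$ on $D_0$. Let $j_0=\lceil\tau m\rceil$. As in the proof of Lemma~\ref{lem:move}, boundedly many applications of Lemma~\ref{lem:bump} carry a fixed oscillation to the ancestor of $y_{j_0}$ with $\delta=1$. Then $Cj_0$ moves of strength $t_0$ give a matrix with $\omega_{j_0}\ge e^{-Cj_0}$. Now apply Step~2 repeatedly until $j\ge m/2$.

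The intervals $I$ are disjoint, and $\sum|I|\le2\tau m+\sum\chi_i\le3\tau m$. The $\nu$th block with $i\in\tilde I$ uses the strength $t_0/\nu^2$ in generation $i$. So all moves together change $A_0$ by at most $Ct_0$. The further perturbation of a block $[j,j+\ell]$ is bounded at $x$ by $t_02^{-d/3}$, where $d$ is the distance from $-\log_2|x-o|$ to that block. These also sum to at most $Ct_0$. Hence we never leave the given ball around $A_0$.

Let $\nu(i)$ be the number of blocks with $i\in\tilde I$. The total loss is at most $\exp(C\sum|I|+C\sum_i\nu(i)^2)$. Since the intervals $I$ are disjoint,
\[
\sum_i\nu(i)^2\le2\sum_I\ \sum_{|I'|\le|I|}\#(\tilde I\cap\tilde I'\cap\mathds Z)\le C\sum_I|I| .
\]
We end with a matrix $A$ and an index $j\in[m/2,m]$ such that $\omega_j(A)\ge e^{-C\tau m}$. By \eqref{eq:centre}, $Q_{y_j}\cup Q_{z_j}$ has diameter at most $C2^{-m/4}$. Therefore $e^{-C\tau m}\le Ck2^{-m/(4k)}$, which is false for small $\tau$ and large $m$.
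\end{proof}

\subsection{Robin boundary conditions}\label{sec:robin}
Now $A$ need not be symmetric. Let $u$ be a solution of \eqref{eq:problem}, normalized by
\[
\|u\|_2+\|f_0\|_{p/2}+\|f\|_p+\|g\|_{L^q(\sigma)}\le1 .
\]
Constants may depend on $p$, $q$, $\sigma$ and the norms of the coefficients. We have $\|u\|_\infty\le C$ by the usual Moser iteration \cite[Theorem~8.15]{GT}, which needs only the Sobolev inequality and \eqref{eq:trace}; compare \cite{LV}. Moreover, $u$ is continuous in $\Omega$.

\begin{lemma}\label{lem:approx}
There is $\theta>0$ such that $|u-m-P_\rho(u-m)|\le C\rho^\theta$ for all $0<\rho\le1$ and all constants $|m|\le\|u\|_\infty$.
\end{lemma}
\begin{proof}
Fix $r$ with $2q'<r<2s/(N-2)$. For a bounded $\phi\in H^1(\Omega)$, testing with $u\phi^2$ gives $\|\phi\nabla u\|_2\le C\|\phi\|_{H^1}$. Using this for the term $\mathbf c\cdot\nabla u$, and H\"older's inequality for all terms, we obtain from the equation
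\[
|\fa_A(u-m,\phi)|\le C\,[\phi]^{1+\theta'}\|\phi\|_{H^1},\qquad[\phi]:=|\{\phi\ne0\}|^{1/2^*}+\sigma(\{\phi\ne0\})^{1/r},
\]
with some $\theta'>0$. The bounded function $w=u-m-P_\rho(u-m)$ satisfies
\[
\fa_A(w,\phi)+\rho^{-2}\int w\phi=\fa_A(u-m,\phi).
\]
Taking $\phi=w$ gives $\|w\|_{H^1}\le C$ and $\|w\|_2\le C\rho$, hence $\|w\|_{L^r(\sigma)}\le C\rho^c$. Taking $\phi=\operatorname{sgn}(w)(|w|-k)_+$ shows that $\alpha(k)=[(|w|-k)_+]$ satisfies $(k'-k)\alpha(k')\le C\alpha(k)^{1+\theta'}$ for $k'>k\ge0$. Stampacchia's lemma \cite[Lemme~4.1]{Sta} yields $|w|\le k+C\alpha(k)^{\theta'}$. Choose for $k$ a small power of $\rho$ and apply Chebyshev's inequality.
\end{proof}

\begin{proposition}\label{prop:suf}
If (W) holds, then $\|u\|_{C^{0,\gamma}(\Omega)}\le C$ for some $\gamma>0$.
\end{proposition}
\begin{proof}
We show that for some $\eps>0$ and all large $n$,
\[
|u(x)-u(x')|\le4\cdot2^{-\eps n}\quad\text{whenever }\delta(x),\ \delta(x'),\ |x-x'|\le2^{-n}.
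\]
This suffices, since pairs with $\delta(x)\ge2|x-x'|^{1/2}$ are covered by the interior estimate \cite[Theorem~8.22]{GT}. So assume that $u(x)-u(x')=4\omega$ with $\omega>2^{-\eps n}$. We construct chains that violate (W) if $\eps$ is small and $n$ is large.

\emph{Step 1: two sequences.} Put $\rho_j=2^{-j}$, $j_0=\lceil\sqrt\eps\,n\rceil$ and $m=\frac12(u(x)+u(x'))$. With the constants of Lemma~\ref{lem:approx}, let $s_j=C\sum_{j_0\le i<j}\rho_i^\theta$. Then $s_n\le\omega$. The functions
\[
v_j=(u-m-s_j)_+,\qquad v_j'=(m-u-s_j)_+
\]
satisfy $v_jv_j'=0$, $v_{j+1}\le P_{\rho_j}v_j$ and $v_{j+1}'\le P_{\rho_j}v_j'$.

Starting from $Y_n=x$, we choose $Y_{n-1},\dots,Y_{j_0}$. Let $\pi_j$ be the integral of $k_{\rho_j}(Y_{j+1},\cdot)$ over $\{v_j=0\}$. By \eqref{eq:moment} and averaging, there is a point $Y_j$ with
\[
v_j(Y_j)\ge v_{j+1}(Y_{j+1})\,\frac{1+\eps e^{c_1\xi_j}}{1-\pi_j+C\eps},\qquad\xi_j:=\xi_{\rho_j}(Y_{j+1},Y_j).
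\]
Since $v_n(x)\ge\omega$ and $v_{j_0}\le C$, it follows that
\begin{equation}\label{eq:budget}
\sum_j\bigl(\pi_j+\log(1+\eps e^{c_1\xi_j})\bigr)\le C\eps n .
\end{equation}
Define $Z_j$, $\pi_j'$ and $\xi_j'$ in the same way from $x'$ and $v_j'$, and put $\zeta_j=\sum_{i=j}^{n-1}2^{j-i}(\xi_i+\xi_i')$.

By \eqref{eq:budget}, the indices with $\eps e^{c_1\xi_j}\le1$ satisfy $\sum e^{c_1\xi_j}\le Cn$, and the others satisfy $\sum\xi_j\le C\eps\log(1/\eps)n$. Therefore
\begin{equation}\label{eq:ui}
\sum_j(\zeta_j-\Lambda)_+\le C\bigl(e^{-c\Lambda}+\eps\log(1/\eps)\bigr)n\qquad(\Lambda\ge0).
\end{equation}

For $j<n$ we have $|Y_j-x|\le\rho_j\zeta_j$ and $\rho_je^{-\zeta_j}\le\delta(Y_j)\le C\rho_j\zeta_j$. Let $y_j$ be the point with $\delta(y_j)=\rho_j$ that is either an ancestor of $Y_j$ or lies on a shortest segment from $Y_j$ to $\partial\Omega$. A tube of length $C\zeta_j$ joins $Y_j$ to $y_j$. Also $G_A(Y_{j+1},Y_j)\ge\rho_j^{2-N}e^{-\xi_j}$. Hence Lemma~\ref{lem:d} gives $\dd_A(y_{j+1},y_j)\le C\zeta_j$ for $j\le n-2$. By part (ii) of that lemma we may pass to the distance $\dd$ that belongs to the identity matrix. Thus
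\begin{equation}\label{eq:links}
\dd(y_j,y_{j+1})\le C\zeta_j,\qquad|y_i-x|\le C\rho_j\zeta_j\quad(i\ge j).
\end{equation}
The points $z_j$ are defined likewise and satisfy the same estimates.

\emph{Step 2: the sequences rarely communicate.} We claim that for every $\vartheta\in(0,1)$
\begin{equation}\label{eq:rare}
\#\{j:\Cp(y_j,z_j)\ge\vartheta\}\le\bigl(C\vartheta+C(\vartheta)\eps\bigr)n .
\end{equation}
By \eqref{eq:ui}, at most $C\vartheta n$ indices have $\zeta_j>1/\vartheta$. Let $j>j_0$ be an index with $\zeta_j\le1/\vartheta$ and $\Cp(y_j,z_j)\ge\vartheta$, and put $\rho=\rho_j$. Harnack's inequality along the tubes gives $k_{2\rho}(Z_j,\cdot)\ge c(\vartheta)\rho^{-N}$ on $B(z_j,\rho/2)$. It also gives $\Psi:=C(\vartheta)\rho^Nk_{2\rho}(Y_j,\cdot)\ge1$ on $B(y_j,\rho/2)$.

Suppose that $\Psi\le e^{-T}$ on $B(z_j,\rho/2)$. Multiply $(1+T^{-1}\log\min\{\Psi,1\})_+$ by a cut-off function for $B(y_j,R\rho)$, $R\ge1$. The product is admissible, and the logarithmic Caccioppoli inequality shows that
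\[
\vartheta\le\Cp(y_j,z_j)\le CR^NT^{-2}+C/R .
\]
So $T\le C(\vartheta)$. By Harnack's inequality, both kernels are therefore at least $c(\vartheta)\rho^{-N}$ on $B(z_j,\rho/2)$. One of $v_{j-1}$ and $v_{j-1}'$ vanishes on half of this ball. Hence $\pi_{j-1}+\pi_{j-1}'\ge c(\vartheta)$, and \eqref{eq:rare} follows from \eqref{eq:budget}.

\emph{Step 3: removal of moderate jumps.} Let $\tau$ be small and $\Lambda$ large. Starting at $j=j_0$, we cut the indices into blocks $[j,j+\ell]$ and modify the points in the interior of some blocks.

If $\zeta_j+\dots+\zeta_{j+\ell-1}>\Lambda\ell$ for some $\ell\le n-1-j$, we take this block and keep its points. Its jump terms sum to at most $C\sum\zeta_i\le2C\sum(\zeta_i-\Lambda/2)_+$.

Otherwise, by \eqref{eq:links}, the ancestors $x_\ell=(y_{j+\ell})^{\rho_j}$ lie in $B(x,C\Lambda\rho_j)$ and satisfy $\dd(y_j,x_\ell)\le C\Lambda\ell$. Let $\ell$ run through the powers of an integer $\ell_0$ that is much larger than $\Lambda/\tau$. For those $\ell$ with $\dd(y_j,x_\ell)>\tau\ell$, these distances differ from each other by a large amount. By Lemma~\ref{lem:d}(i) the corresponding points are $\rho_j/4$-separated, so there are at most $C\Lambda^N$ of them. The same holds for $z$. Thus there is $\ell$ with $\ell_0\le\ell\le\ell_1=\ell_1(\tau,\Lambda)$ such that $\dd(y_j,x_\ell)\le\tau\ell$, and simultaneously for $z$.

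For $j<i<j+\ell$ replace $y_i$ by $\tilde y_i=(y_{j+\ell})^{\rho_i}$, and likewise $z_i$ by $\tilde z_i$. All jump terms of the block now vanish, except those at $j$, which are at most $C\tau\ell$. Moreover, $\dd(\tilde y_i,y_i)+\dd(\tilde z_i,z_i)\le C\Lambda\ell_1$. Hence $\Cp(\tilde y_i,\tilde z_i)\ge\tau$ implies $\Cp(y_i,z_i)\ge\vartheta$ for some $\vartheta=\vartheta(\tau,\Lambda)\le\tau$.

We stop at the first endpoint $n'\ge n-\ell_1$, and complete both sequences for $j<j_0$ by ancestors. By \eqref{eq:ui} and \eqref{eq:rare}, the resulting chains satisfy
\[
W\le C\bigl(\tau+e^{-c\Lambda}+\sqrt\eps+C(\vartheta)\eps\bigr)n .
\]
Choosing first $\tau$ and $\Lambda$ and then $\eps$, we obtain $W\le\eta n/4$. On the other hand, $2^{-n'}+|y_{n'}-z_{n'}|\le Cn2^{\ell_1-n}$ by \eqref{eq:links} and \eqref{eq:ui}. This contradicts (W) for large $n$.
\end{proof}

The two propositions combine to give the main result.

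\begin{theorem}\label{thm:main}
For a bounded John domain $\Omega\subset\R^N$, $N\ge3$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\Omega$ satisfies (W).
\item For all coefficients, exponents and measures $\sigma$ as in Section~\ref{sec:prelim} there are $\gamma>0$ and $C$ such that every solution of \eqref{eq:problem} satisfies
\[
\|u\|_{C^{0,\gamma}(\Omega)}\le C\bigl(\|u\|_{L^2(\Omega)}+\|f_0\|_{L^{p/2}(\Omega)}+\|f\|_{L^p(\Omega)}+\|g\|_{L^q(\sigma)}\bigr).
\]
\item For a non-meagre set of symmetric, strictly elliptic $A\in L^\infty$, every solution of the Neumann problem $-\Div A\nabla u=f_0$ with bounded $f_0$ is H\"older continuous on $\Omega$.
\end{enumerate}
In (ii), $\gamma$ and $C$ depend on the coefficients only through their norms and the ellipticity constant.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:suf} shows that (i) implies (ii). Since the strictly elliptic symmetric matrices form a Baire space, (ii) implies (iii). Proposition~\ref{prop:nec} shows that (iii) implies (i).
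\end{proof}

\begin{corollary}\label{cor:density}
Assume that for each $R$ there is $\vartheta>0$ with the following property. For all $o\in\partial\Omega$ and $m\in\mathds N$, at least $\vartheta m-1/\vartheta$ indices $j\le m$ are such that $\Cp(y,z)\ge\vartheta$ for all $y,z\in B(o,R2^{-j})$ with $\delta(y)=\delta(z)=2^{-j}$. Then (W) holds. In particular, it holds for uniform domains.
\end{corollary}
\begin{proof}
Given two chains, define $m$, $o$, $\chi_i$ and $\ell^*$ as in Step~1 of the proof of Proposition~\ref{prop:nec}, but without the additional $1$ in $\chi_i$. The indices with $\ell^*(j)\ge1$ are covered by disjoint intervals of total length at most $\sum\chi_i\le C_1W$. At all other indices $j\le m$ we have $y_j,z_j\in B(o,C2^{-j})$ by \eqref{eq:centre}. Hence $W\ge\vartheta(\vartheta m-1/\vartheta-C_1W)$, which gives (W). In a uniform domain every index qualifies, because $y$ and $z$ are joined by a tube of length $C(R)$.
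\end{proof}

\begin{example}\label{ex:shells}
Let $0\in S\subset\mathds N_0$. Let $\Omega$ be the union of the double cone $\{|x|<1,\ |x_N|>|x|/2\}$ and the shells $\{\frac34\,2^{-j}<|x|<2^{-j}\}$, $j\in S$. This is a John domain, and it is not uniform if $S$ has unbounded gaps. The H\"older estimate holds for all operators if and only if $S$ has positive lower density.
\end{example}
\begin{proof}
Fix $R$ and $o$ as in Corollary~\ref{cor:density}. An index $j$ qualifies if $2^{-j}\le|o|/(CR)$, because $\Omega$ is uniformly Lipschitz near $o$ at the scale $|o|$. Every other $j\in S$ qualifies, because the $j$th shell joins the two cones. So positive lower density implies (W).

Conversely, take $y_j$ on the positive axis and $z_j=-y_j$. For small $\kappa$ the jump terms vanish, up to a bounded total. A test function of $x_N/|x|$ that is constant on each cone gives $\Cp(y_j,z_j)\le C\sum_{i\in S}2^{-|i-j|}$. Hence $W\le C\#(S\cap[0,n])+C$, and (W) forces positive lower density.
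\end{proof}

\section{Parabolic Problems}\label{sec:parabolic}
Let $(T(t))_{t\ge0}$ be the semigroup on $L^2(\Omega)$ generated by $\Div A\nabla$ with Neumann boundary conditions. The following extends the corresponding case of \cite[Theorem~4.3]{Nit}.

\begin{theorem}
If (W) holds, then $(T(t))_{t\ge0}$ restricts to a positive, compact, holomorphic $C_0$-semigroup on $C(\overline\Omega)$.
\end{theorem}
\begin{proof}
Since $0\le T(t)\le e^te^{-tL_A}$, the semigroup has a Gaussian bound. For $t>0$ and $u_0\in L^2(\Omega)$, the function $T(t)u_0$ thus solves a Neumann problem with the bounded right-hand side $-T'(t)u_0$. By Theorem~\ref{thm:main}, $T(t)$ maps $L^2(\Omega)$ boundedly into $C^{0,\gamma}(\Omega)$. This gives invariance of $C(\overline\Omega)$ and compactness. The Gaussian bound and $T(t)1=1$ imply that $T(t)u_0\to u_0$ uniformly as $t\to0$ for $u_0\in C(\overline\Omega)$. Holomorphy follows from the Gaussian bound by \cite[Theorem~5.4]{AE}.
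\end{proof}

\end{document}
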